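\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{On Model-Based Sparse Recovery Beyond RIP-$1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In model-based sparse recovery one has to approximate a vector $x\in\Rbb^n$ from $m$ linear measurements. The $\ell_1$ error should be at most $C$ times that of the best approximation supported on a member of a given family of $k$-sets. For tree-sparsity and constant $C$ the best known bound has been $m=O(k\log(n/k)/\log\log(n/k))$. It is due to Indyk and Razenshteyn, who also showed that it is optimal for matrices with the model-based RIP-$1$ property.

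We show that $O(k(\log\log(n/k))^2)$ measurements suffice, with polynomial-time recovery, and that every matrix needs $k(\log\log(n/k))^{1-o(1)}$ rows. In particular, $O(k)$ measurements are not enough, which answers a question from the 2011 Bertinoro list. The best approximation factor achievable with $O(k)$ measurements is $\Theta(\log\log(n/k))$. The upper bound extends to all models, and the lower bound extends to block-sparsity.
\end{abstract}

\section{Introduction}

A linear sketch of a signal $x\in\Rbb^n$ is a vector $Ax$, where $A$ is an $m\times n$ matrix with $m\ll n$. A basic result of compressive sensing~\cite{CRT06} says that a sketch of length $O(k\log(n/k))$ determines $x$ up to the $\ell_1$ error of its best $k$-term approximation. The logarithmic factor pays for describing an arbitrary support. In many applications the support is known to come from a much smaller family $\Mc_k$ of $k$-subsets of $[n]$, called a \emph{model}. The standard examples are rooted subtrees of a binary tree and unions of blocks of size $b$.

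One would then like a shorter sketch from which one can compute a vector $x^*$ with
\begin{equation}\label{e:goal}
\|x-x^*\|_1\le C\cdot\sigma(x),\qquad\text{where }\ \sigma(x)=\min_{T\in\Mc_k}\|x_{[n]\setminus T}\|_1 .
\end{equation}
Throughout the paper a single matrix has to work for \emph{all} $x$.\footnote{The problem in which a random matrix has to work for one fixed $x$ is different; see~\cite{Pr11} for block-sparsity in that setting.}

Baraniuk et al.~\cite{BCDH10} introduced a general framework for such problems, which uses $O(k)$ measurements for trees. In terms of~\eqref{e:goal} it gives $C=O(\sqrt{\log n})$~\cite{IP11}. Question~15 of the Bertinoro list~\cite{B11}, posed by Indyk, asks whether one can have $m=O(k)$ and $C=O(1)$ for trees at the same time.

The closest work to ours is that of Indyk and Razenshteyn~\cite{IR13}. They studied \emph{model-based RIP-$1$ matrices}, which nearly preserve the $\ell_1$ norm of every vector supported on a set from $\Mc_k$. Such matrices give $C=3+\eps$. They showed that the optimal number of rows is
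\begin{equation}\label{e:old}
\Theta\Big(k\cdot\frac{\log(n/k)}{\log\log(n/k)}\Big)\ \text{ for trees with $k=\omega(\log n)$},\qquad
\Theta\big(k(1+\log_b(n/k))\big)\ \text{ for blocks}.
\end{equation}
Later papers~\cite{BBC14,HIS15} supplied efficient algorithms for these matrices and treated further models. To our knowledge, the upper bounds in~\eqref{e:old} have remained the best ones for constant $C$, and no bound beyond $\Omega(k)$ was known for tree-sparse recovery with general matrices.

\paragraph{Our results} Write $D=\log(n/k)$. We assume that $D$ exceeds a large constant, and for trees that $k\ge D$.
\begin{enumerate}
\item We obtain $C=3+\eps$, for any constant $\eps>0$, with
\[
m=O(k\log^2D)\ \text{ for trees},\qquad m=O\Big(k+\frac{kD}{b}\log^2\min\{2b,D\}\Big)\ \text{ for blocks}.
\]
For trees, the factor multiplying $k$ drops from $D/\log D$ to $\log^2D$. For blocks, we get $m=O(k)$ as soon as $b\ge D\log^2D$, whereas~\eqref{e:old} needs $b=(n/k)^{\Omega(1)}$. Both bounds follow from a result for arbitrary models (Theorem~\ref{t:upper}), and they come with a polynomial-time iterative algorithm (Appendix~\ref{a:alg}).

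\item We prove that for trees \emph{every} matrix and recovery procedure satisfy
\[
C\cdot\frac mk\cdot\log^2\frac{2m}{k}=\Omega(\log D).
\]
For constant $C$ this gives $m=\Omega(k\log D/(\log\log D)^2)$, so the answer to the Bertinoro question is negative. A similar bound holds for blocks.

\item For trees and $m=O(k)$ our bounds match. The optimal approximation factor is $\Theta(\log D)$, down from the previous upper bound of $O(\sqrt{\log n})$.
\end{enumerate}
For constant $C$ a gap remains: the optimal exponent of $\log D$ lies between $1$ and $2$, and we do not determine it. Unlike the matrices of~\cite{IR13}, ours are dense.

\paragraph{Our techniques} For the upper bound we hash the coordinates into $O(\log D)$ nested partitions, whose sizes grow doubly exponentially. We compute a scaled sum of $x$ over every cell and apply one Gaussian matrix to all these sums. No coarse partition separates the elements of every model set. However, each element becomes isolated at \emph{some} level, and few elements need the expensive fine levels. Since the partitions are nested, the isolating cells are disjoint. Hence the tail of $x$ is charged once, rather than once per level. The Gaussian step is a form of weighted sparse recovery~\cite{RW16,BW16}.

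For the lower bound we pass to the norm on $\Rbb^m$ that $A$ induces from $\ell_1$; this is the null space viewpoint of~\cite{CDD09}. We take a random model-sparse vector and repeatedly discard half of its support. Recovery forces the sketch to have large entropy after every such step. On the other hand, an optimal transport potential shows that after some step the sketch is easy to denoise, and so has small entropy. The use of maximal correlation and of the integrated estimation error is inspired by the information-theoretic approaches to the majorizing measure theorem of Liu~\cite{Li26} and Zadik~\cite{Z26}.

\section{Definitions}

We write $\log$ for the binary logarithm and $c$ for positive absolute constants, which may differ between statements. For $T\subseteq[n]$, the vector $x_T$ agrees with $x$ on $T$ and vanishes on the complement $\bar T$.

\begin{definition}[Models]
A \emph{model} $\Mc_k$ is a family of at least two $k$-subsets of $[n]$. A set is \emph{$\Mc_k$-sparse} if it is contained in a member of $\Mc_k$, and a vector is $\Mc_k$-sparse if its support is.

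Let $b$ divide $k$ and $n$, and split $[n]$ into blocks of size $b$. The unions of $k/b$ blocks form the \emph{block-sparse model} $\Bc_{k,b}$. If $[n]$ is the vertex set of a full binary tree of depth $\log(n+1)-1$, the $k$-vertex subtrees containing the root form the \emph{tree-sparse model} $\Tc_k$.
\end{definition}

\begin{definition}[Recovery matrix]
Let $C\ge1$. A matrix $A$ is a \emph{$C$-recovery matrix} for $\Mc_k$ if some map $Ax\mapsto x^*\in\Rbb^n$ satisfies~\eqref{e:goal} for all $x\in\Rbb^n$.
\end{definition}

\begin{definition}[Halving chain]
A sequence $\nu_0,\dots,\nu_N$ of finitely supported, origin-symmetric distributions on $\Rbb^m$ is a \emph{halving chain} of length $N$ if the following holds for each $j\in[N]$. There are jointly distributed $y,y'$, each with law $\nu_j$, such that $(y+y')/2$ and $(y-y')/2$ both have law $\nu_{j-1}$.

Let $B$ be the unit ball of a norm. The chain is \emph{$(\delta,h)$-spread in $B$} if every $\nu_j$ is supported in $B$ and gives mass at most $e^{-h}$ to every translate of $\delta B$.
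\end{definition}

We denote by $B_2$ the Euclidean unit ball, by $g$ a standard Gaussian vector, and by $\gamma$ its law. The measure $\gamma$ is log-concave. In particular, $\gamma(x+K)\le\gamma(K)$ for every symmetric convex $K$. We also use Maurey's inequality~\cite{M91}: for every closed set $F$ and the Euclidean distance,
\begin{equation}\label{e:maurey}
\E\exp\big(\mathrm{dist}(g,F)^2/4\big)\le1/\gamma(F).
\end{equation}
For a random vector $\theta$ independent of $g$, let $\mmse(\theta)=\min_\psi\E\|\theta-\psi(\theta+g)\|_2^2$.

\section{Denoising of halving chains}

This section shows that a normed space of small dimension contains no long spread halving chain.

\begin{theorem}\label{t:chain}
Let $B$ be the unit ball of a norm on $\Rbb^m$, let $h\ge3$, and put $r=\max\{1,m/h\}$. If a halving chain of length $N$ is $(\delta,h)$-spread in $B$, then
\[
\delta N=O\big(r\log^2(4r)\big).
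\]
\end{theorem}

The proof takes two lemmas. The first says that most members of a halving chain are easy to denoise. It relies on Caffarelli's contraction theorem, in the following form.

\begin{theorem}[\cite{C00,FGP20}]\label{t:caf}
Let $\rho$ be a probability measure on $\Rbb^m$ with finite second moment whose density with respect to $\gamma$ is log-convex. Let $\mu$ be $\gamma$ conditioned on a convex body. Then there is a convex differentiable function $\varphi$ such that $\nabla\varphi$ is $1$-Lipschitz and pushes $\rho$ forward to $\mu$.
\end{theorem}

By Brenier's theorem, only one gradient of a convex function pushes $\rho$ to $\mu$. So if both measures are symmetric, then $\varphi$ is even.

\begin{lemma}\label{l:denoise}
Let $K$ be a symmetric convex body with $\gamma(K)\ge e^{-\lambda}$. Suppose that the laws of $\theta_0,\dots,\theta_N$ form a halving chain and that $|\ip{\theta_N}{z}|\le R$ for all $z\in K$. Then
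\[
\sum_{j=1}^N\mmse(\theta_j)\le2\lambda N+16R.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be $\gamma$ conditioned on $2K$. The function $F(t)=\ln\gamma(tK)$ is concave and non-positive, so $F'(2)\le F(2)-F(1)\le\lambda$. Differentiating $\gamma(tK)=(2\pi)^{-m/2}t^m\int_Ke^{-t^2\|z\|_2^2/2}\,dz$ gives
\begin{equation}\label{e:var}
m-\E_{z\sim\mu}\|z\|_2^2=2F'(2)\le2\lambda .
\end{equation}

Define the potential $V_j=\sup\E\ip{\theta_j+g}{z}$. The supremum is over all couplings of $\theta_j$, $g$ and $z\sim\mu$ in which $\theta_j$ and $g$ are independent. Define $V_*=\sup\E\ip gz$ in the same way. Since $z\in2K$, we have $V_N\le V_*+2R$. Taking $\theta_0$ independent of $(g,z)$ shows that $V_0\ge V_*$. It therefore suffices to prove that for every $j\in[N]$
\begin{equation}\label{e:step}
\mmse(\theta_j)\le2\lambda+8(V_j-V_{j-1}).
\end{equation}

The density of $\theta_j+g$ with respect to $\gamma$ is $x\mapsto\E\exp(\ip{\theta_j}{x}-\|\theta_j\|_2^2/2)$, which is even and log-convex. Let $\varphi$ be the even function that Theorem~\ref{t:caf} provides for this law and $\mu$. Let $\varphi^*$ be its Legendre transform, and put $f(x)=\E\varphi(x+g)$. We have $\ip xz\le\varphi(x)+\varphi^*(z)$, with equality when $z=\nabla\varphi(x)$. Hence
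\[
V_j\ge\E f(\theta_j)+\E_\mu\varphi^*,\qquad V_{j-1}\le\E f(\theta_{j-1})+\E_\mu\varphi^*.
\]
All terms are finite because $\nabla\varphi$ is bounded.

The function $f$ is even and convex, and $\nabla f$ is $1$-Lipschitz. Consequently
\[
f(x)\ge f(u)+\ip{\nabla f(u)}{x-u}+\tfrac12\|\nabla f(x)-\nabla f(u)\|_2^2\quad\text{for all }x,u.
\]
Averaging this inequality over two points $x,x'$ with $u=(x+x')/2$ gives
\[
\frac{f(x)+f(x')}2-f\Big(\frac{x+x'}2\Big)\ge\frac18\|\nabla f(x)-\nabla f(x')\|_2^2 .
\]
Let $\theta,\theta'$ be the two copies of $\theta_j$ from the definition of a halving chain. We apply the last inequality to $(\theta,\theta')$ and to $(\theta,-\theta')$, and take the average. Since $\nabla f$ is odd,
\begin{equation}\label{e:gap}
V_j-V_{j-1}\ge\frac1{16}\E\Big[\|\nabla f(\theta)-\nabla f(\theta')\|_2^2+\|\nabla f(\theta)+\nabla f(\theta')\|_2^2\Big]=\frac14\E\|\nabla f(\theta_j)\|_2^2 .
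\end{equation}

Next we show that $z=\nabla\varphi(\theta_j+g)$ is close to the noise $g$. The Hessian $M=\nabla^2\varphi(\theta_j+g)$ exists almost surely and satisfies $0\preceq M\preceq I$. Fix $\theta_j$ and note that $\E_gz=\nabla f(\theta_j)$. Gaussian integration by parts and the Gaussian Poincar\'e inequality give
\[
\E_g\ip gz=\E_g\tr M\ge\E_g\tr M^2\ge\E_g\|z\|_2^2-\|\nabla f(\theta_j)\|_2^2 .
\]
Together with~\eqref{e:var} and~\eqref{e:gap}, this yields
\[
\E\|g-z\|_2^2\le m-\E\|z\|_2^2+2\E\|\nabla f(\theta_j)\|_2^2\le2\lambda+8(V_j-V_{j-1}).
\]
The estimator $\psi(x)=x-\nabla\varphi(x)$ has error exactly $g-z$, so~\eqref{e:step} follows.
\end{proof}

To use Lemma~\ref{l:denoise} in an arbitrary normed space we need a good Euclidean structure. It is given by Pisier's regular $M$-position.\footnote{The introduction of~\cite{MY19} states this theorem, with the same constant, for coverings of the body and its polar by Euclidean balls. The two forms are equivalent by duality of entropy~\cite{AMS04}.}

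\begin{theorem}[\cite{Pi89}]\label{t:pisier}
Let $0<\beta\le1/2$ and $P=c/\sqrt\beta$. Every symmetric convex body in $\Rbb^m$ has an invertible linear image $\tilde B$ with the following property. For all $t\ge P$, the ball $B_2$ can be covered by at most $\exp\big(m(P/t)^{1/(1/2+\beta)}\big)$ translates of $t\tilde B$, and by at most as many translates of $t\tilde B^\circ$.
\end{theorem}

Choose coordinates so that $\tilde B=\sqrt m\,B$, and let $K=B^\circ$ be the polar body. Setting $t=P(m/u)^{1/2+\beta}$, we see that for every $0<u\le m$
\begin{equation}\label{e:cover}
\begin{gathered}
\text{$\sqrt u\,B_2$ is covered by at most $e^u$ translates of $P(m/u)^\beta K$,}\\
\text{and by at most $e^u$ translates of $P(m/u)^\beta\,mB$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:smallball}
In these coordinates, $\gamma\big(c\beta^{-3/2}(m/\lambda)^\beta K\big)\ge e^{-\lambda}$ for all $0<\lambda\le m$.
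\end{lemma}
\begin{proof}
Put $L_0=4P$ and $L_{i+1}=L_i+16P2^{i\beta}$, so that $L_i=O(P2^{i\beta}/\beta)$. It is enough to prove that $\gamma(L_iK)\ge\exp(-m2^{-i})$ for all $i\ge0$. We use induction on $i$.

By Markov's inequality, $\gamma(2\sqrt mB_2)\ge3/4\ge e^{-m/2}$. By~\eqref{e:cover} with $u=m/2$, this ball is covered by at most $e^{m/2}$ translates of $4PK$. Each of them has measure at most $\gamma(4PK)$. This settles the case $i=0$.

For the step, let $\lambda=m2^{-i}$ and $u=\max\{\lambda,1\}/4$. By~\eqref{e:maurey} and Markov's inequality,
\[
\Pr\big[\mathrm{dist}(g,L_iK)>8\sqrt u\big]\le\frac{e^\lambda-1}{e^{16u}-1}\le\frac{\min\{\lambda,1\}}{10}.
\]
Thus $\gamma(L_iK+8\sqrt uB_2)\ge e^{-\lambda/4}$. By~\eqref{e:cover}, this set is covered by $\lfloor e^u\rfloor$ translates of $L_{i+1}K$. Moreover $\lfloor e^u\rfloor\le e^{\lambda/4}$, since for $\lambda<1$ the left-hand side equals $1$. So $\gamma(L_{i+1}K)\ge e^{-\lambda/2}$.
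\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
We may assume that $N\ge1$. We may also assume that $m\ge h$, since otherwise we can replace $B$ by $B\times[-1,1]^{\lceil h\rceil-m}$. Set $\beta=1/\log(4r)$, so that $(4r)^\beta=2$, and choose coordinates as above. By Lemma~\ref{l:smallball} there is $L=O(\beta^{-3/2})$ such that
\[
\gamma\big(L\sqrt{h/\lambda}\,K\big)\ge e^{-\lambda}\quad\text{for all }0<\lambda\le h.
\]

Let $y_j\sim\nu_j$. For $0<\tau\le1$ put $s(\tau)=\tau Nh/L$ and $e_j(\tau)=\mmse(s(\tau)y_j)$. Apply Lemma~\ref{l:denoise} to $\theta_j=s(\tau)y_j$ and the body $L\tau^{-1/3}K$. We can take $\lambda=h\tau^{2/3}$ and $R=Nh\tau^{2/3}$, which gives
\[
\frac1N\sum_{j=1}^Ne_j(\tau)\le18h\tau^{2/3}.
\]
Let $I_j(\tau)$ be the mutual information, in nats, between $y_j$ and $s(\tau)y_j+g$. The I--MMSE formula~\cite{GSV05} states that $\frac{d}{ds}I(y;sy+g)=\mmse(sy)/s$. Hence $I_j(\tau)=\int_0^\tau e_j(t)\,dt/t$, and the average of $I_j(\tau)$ over $j$ is at most $27h\tau^{2/3}$. Now fix $\tau=10^{-6}$ and $s=s(\tau)$. For some $j$ we have
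\begin{equation}\label{e:good}
e_j(\tau)+I_j(\tau)\le45h\tau^{2/3}\le h/100 .
\end{equation}

Suppose that $s\delta\ge2Pm$. By~\eqref{e:cover} with $u=h/2$, every Euclidean ball of radius $\sqrt{h/2}$ is covered by at most $e^{h/2}$ translates of $s\delta B$. Since the chain is spread, such a ball contains $sy_j$ with probability at most $e^{-h/2}$.

Let $Y=sy_j+g$, let $\psi$ be the optimal estimator, and consider the event $\|sy_j-\psi(Y)\|_2^2\le h/2$. Under the joint law of $(y_j,Y)$ it has probability at least $1/2$, by~\eqref{e:good}. Under the product of the marginals it has probability at most $e^{-h/2}$. By the data processing inequality,
\[
I_j(\tau)\ge\frac12\cdot\frac h2-\ln2>\frac h{100},
\]
where we used $h\ge3$. This contradicts~\eqref{e:good}. Therefore $s\delta<2Pm$, that is, $\delta N<2PLr/\tau=O(r/\beta^2)$.
\end{proof}

\section{Lower bounds for model-based sparse recovery}

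Both of our lower bounds are instances of the next theorem.

\begin{theorem}\label{t:lower}
Let $S_{a,t}\subseteq[n]$, for $a\in[l]$ and $t\in[q]$, be disjoint sets of size $2^N$. Suppose that $S_{1,t_1}\cup\dots\cup S_{l,t_l}$ is $\Mc_k$-sparse for all $t_1,\dots,t_l\in[q]$. Assume that $q\ge16$ and $h=\frac l4\ln q\ge3$. If $A$ is a $C$-recovery matrix for $\Mc_k$ with $m$ rows and $r=\max\{1,m/h\}$, then
\[
C\cdot r\log^2(4r)=\Omega(N).
\]
\end{theorem}

After deleting dependent rows we may assume that $A$ has rank $m$. Then $\|y\|_A=\min\{\|e\|_1:Ae=y\}$ is a norm on $\Rbb^m$. We need a standard observation (cf.~\cite{CDD09}).

\begin{lemma}\label{l:quot}
For all $\Mc_k$-sparse $x$ and $x'$ we have $\|x-x'\|_1\le(C+1)\|Ax-Ax'\|_A$.
\end{lemma}
\begin{proof}
Let $Ae=Ax-Ax'$. On the sketch $Ax=A(x'+e)$ the recovery procedure must output $x$, because $\sigma(x)=0$. Hence $\|x'+e-x\|_1\le C\sigma(x'+e)\le C\|e\|_1$.
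\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For $0\le j\le N$ define a random vector $x^{(j)}$ as follows. Independently for each $a\in[l]$, choose a uniform $t_a\in[q]$ and a uniform subset of $S_{a,t_a}$ of size $2^{N-j}$. Give the chosen coordinates the values $\pm2^{j-N}/l$ with independent uniform signs, and set the other coordinates to zero. Then $x^{(j)}$ is $\Mc_k$-sparse and has unit $\ell_1$ norm. The law $\nu_j$ of $Ax^{(j)}$ is symmetric and is supported in the unit ball $B$ of $\|\cdot\|_A$.

These laws form a halving chain. Indeed, sample $x^{(j-1)}$ and split each of its $l$ subsets uniformly at random into two halves. Let $x$ and $x'$ be the restrictions of $2x^{(j-1)}$ to the first and to the second halves. Both are distributed as $x^{(j)}$, while $(x+x')/2$ and $(x-x')/2$ are distributed as $x^{(j-1)}$.

Let $\delta=1/(2C+2)$. Suppose that a translate of $\delta B$ contains $Ax'$ for some possible value $x'$ of $x^{(j)}$. If it also contains $Ax^{(j)}$, then $\|x^{(j)}-x'\|_1\le1$ by Lemma~\ref{l:quot}. Each $a$ for which the two vectors use different $t_a$ contributes $2/l$ to this distance. So they use the same $t_a$ for at least $l/2$ values of $a$. This has probability at most $2^lq^{-l/2}\le q^{-l/4}=e^{-h}$. Thus the chain is $(\delta,h)$-spread in $B$, and Theorem~\ref{t:chain} applies.
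\end{proof}

We now specialize to the two models. Recall that $D=\log(n/k)$ is assumed to exceed a large constant.

\begin{theorem}
Fix $C\ge1$. For all sufficiently large $b$, every $C$-recovery matrix for $\Bc_{k,b}$ has
\[
m=\Omega\Big(\frac{kD}b\cdot\frac{\log b}{(\log\log b)^2}\Big)
\]
rows. In particular, $m=O(k)$ is impossible when $b=\Theta(D)$ and $D\to\infty$.
\end{theorem}
\begin{proof}
Form $l=k/b$ disjoint groups of $q=\lfloor n/k\rfloor$ blocks each. Keep $2^N$ coordinates of every block, where $N=\lfloor\log b\rfloor$. Theorem~\ref{t:lower} applies with $h=\Theta(kD/b)$ and gives $r=\Omega(N/\log^2N)$. For large $b$ this exceeds $1$, so $m=rh$.
\end{proof}

\begin{theorem}\label{t:treelower}
Let $k\ge D$. Every $C$-recovery matrix for $\Tc_k$ with $m$ rows satisfies
\[
C\cdot\frac mk\cdot\log^2\frac{2m}k=\Omega(\log D).
\]
\end{theorem}
\begin{proof}
Let $l$ be the power of two in $(k/(2D),k/D]$, and put $d=\lfloor D/4\rfloor$, $q=2^d$ and $N=\lfloor\log d\rfloor$. There are $l$ vertices at depth $\log l$, and each has $q$ descendants at distance $d$. Let $S_{a,t}$ be a downward path with $2^N$ vertices that starts at the $t$-th such descendant of the $a$-th vertex. These paths are disjoint. They fit into the tree, since $\log l+2d\le\log n-D/2$.

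Any union of one path for each $a$ lies in a rooted subtree with at most $2l+2dl\le k$ vertices, so it is $\Tc_k$-sparse. Also $h=\frac14ld\ln2=\Theta(k)$. Finally $m\ge k$, because $A$ is injective on the vectors supported on a fixed member of $\Tc_k$. Hence $r=\Theta(m/k)$, and Theorem~\ref{t:lower} gives the claim.
\end{proof}

\section{Upper bounds for model-based sparse recovery}\label{s:upper}

We turn to the construction. Fix any model $\Mc_k$ with $n\ge2k$, and set
\[
H=\log|\Mc_k|,\qquad p=\lceil H/k\rceil,\qquad J=\max\big\{1,\lceil\log(D/p)\rceil\big\}.
\]
Let $\Uc$ be the family of unions of three (not necessarily distinct) members of $\Mc_k$.

Give each $i\in[n]$ a \emph{bucket} in $[3k]$ and a \emph{word} of $2^J$ letters from an alphabet of size $2^p$. All these choices are uniform and independent. For $0\le j<J$, let $\Pi_j$ be the partition of $[n]$ according to the bucket and the first $2^j$ letters. Let $\Pi_J$ be the partition into singletons. Each partition refines the previous one, and $|\Pi_j|\le3k\cdot2^{p2^j}$ for all $0\le j\le J$.

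Write $\pi_j(i)$ for the cell of $\Pi_j$ that contains $i$, and $v(\pi)=\sum_{i\in\pi}v_i$. Define weights $\omega_j$ and a linear map $\Phi$ by
\[
\omega_j=p\,2^j\min\{2^j,J^2\},\qquad(\Phi v)_{j,\pi}=\frac{v(\pi)}{\sqrt{\omega_j}}\quad(0\le j\le J,\ \pi\in\Pi_j).
\]
Our matrix is $A=G\Phi$, where $G$ has $m$ rows and independent standard Gaussian entries.

For $i\in U\subseteq[n]$, the \emph{isolation level} $d_U(i)$ is the least $j$ with $\pi_j(i)\cap U=\{i\}$. We call $\pi_{d_U(i)}(i)$ the \emph{isolating cell} of $i$. Any two cells are either nested or disjoint, so the isolating cells of distinct elements of $U$ are disjoint.

The analysis rests on two probabilistic lemmas, which are proved in Appendices~\ref{a:iso} and~\ref{a:gauss}.

\begin{lemma}\label{l:iso}
There is $W=O(k+J^2H)$ such that, with probability at least $0.99$, every $U\in\Uc$ satisfies $\sum_{i\in U}\omega_{d_U(i)}\le W$.
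\end{lemma}

\begin{lemma}\label{l:gauss}
Fix the partitions and let $m\ge2000(k+H)$. With probability at least $0.99$ over $G$, all $v\in\ker A$ and $U\in\Uc$ satisfy $\|\Phi v\|_2\le100\|v_{\bar U}\|_1/\sqrt m$.
\end{lemma}

From now on we assume that both conclusions hold, and we put $\eta=100\sqrt{W/m}$.

\begin{lemma}\label{l:nsp}
If $Av=Aw$ and $U\in\Uc$, then $\|v\|_1\le(1+\eta)\|w\|_1+(2+\eta)\|v_{\bar U}\|_1$.
\end{lemma}
\begin{proof}
Let $u=v-w\in\ker A$. We use in turn the disjointness of the isolating cells, Cauchy--Schwarz with Lemma~\ref{l:iso}, and Lemma~\ref{l:gauss}:
\[
\|u_U\|_1\le\|u_{\bar U}\|_1+\sum_{i\in U}\big|u(\pi_{d_U(i)}(i))\big|\le\|u_{\bar U}\|_1+\sqrt W\,\|\Phi u\|_2\le(1+\eta)\|u_{\bar U}\|_1 .
\]
Hence $\|v_U\|_1\le\|w_U\|_1+(1+\eta)(\|v_{\bar U}\|_1+\|w_{\bar U}\|_1)$. Now add $\|v_{\bar U}\|_1$ to both sides.
\end{proof}

\begin{theorem}\label{t:upper}
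For every model $\Mc_k$ with $n\ge2k$ and every $m\ge2000(k+H)$, there is a $C$-recovery matrix with $m$ rows and
\[
C=3+O\Bigg(\sqrt{\frac{k+J^2H}m}\Bigg).
\]
In particular, for $0<\eps\le1$ one can achieve $C=3+\eps$ with $m=O((k+J^2H)/\eps^2)$.
\end{theorem}
\begin{proof}
Given $Ax$, choose an $\Mc_k$-sparse $x^*$ and a vector $w$ that minimize $\|w\|_1$ subject to $A(x^*+w)=Ax$. Let $T\in\Mc_k$ attain $\sigma(x)$. The pair $(x_T,x_{\bar T})$ is feasible, so $\|w\|_1\le\sigma(x)$. Take $U\in\Uc$ that contains $T$ and the support of $x^*$. Lemma~\ref{l:nsp} with $v=x-x^*$ gives $\|x-x^*\|_1\le(3+2\eta)\sigma(x)$.
\end{proof}

To compare this with the general bound of~\cite{IR13}, let $t=kD/H$ and suppose that $2\le t\le k$. For constant $\eps$ their bound is $O(k+kD/\log t)$. Since $J\le\lceil\log t\rceil$, ours is $O(k+kD\log^2t/t)$.

\begin{corollary}
For $0<\eps\le1$, the model $\Bc_{k,b}$ has a $(3+\eps)$-recovery matrix with
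\[
m=O\Big(\frac1{\eps^2}\Big(k+\frac{kD}b\log^2\min\{2b,D\}\Big)\Big).
\]
\end{corollary}
\begin{proof}
Here $H=\log\binom{n/b}{k/b}$ lies between $kD/b$ and $k(D+2)/b$. Thus $p\ge\max\{1,D/b\}$ and $J=O(\log\min\{2b,D\})$.
\end{proof}

\begin{corollary}
For $0<\eps\le1$, the model $\Tc_k$ has a $(3+\eps)$-recovery matrix with $O(k\log^2D/\eps^2)$ rows. It also has an $O(\log D)$-recovery matrix with $O(k)$ rows. For $k\ge D$, the latter factor is optimal up to a constant among all matrices with $O(k)$ rows.
\end{corollary}
\begin{proof}
The size of $\Tc_k$ is at most the $k$-th Catalan number, so $H\le2k$. Also $J=O(\log D)$. Apply Theorem~\ref{t:upper}, taking $m=6000k$ for the second claim. Optimality follows from Theorem~\ref{t:treelower}.
\end{proof}

\appendix

\section{Recovery in polynomial time}\label{a:alg}

The procedure in Theorem~\ref{t:upper} searches over the whole model. Here we replace it with an iterative algorithm that accesses the model only through \emph{projections}: given $z$, find $T\in\Mc_k$ that maximizes $\|z_T\|_1$. For blocks this is done by sorting, and for trees by dynamic programming~\cite{BBC14}. The outer loop follows the hard thresholding scheme of~\cite{BBC14}. The isolation levels are not known to the algorithm, and we adapt to them in the spirit of Lepski's method~\cite{Le90}.

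Start with $x'=0$. One round replaces $x'$ by the vector $x''$ computed as follows.
\begin{enumerate}
\item Find $w$ that minimizes $\|w\|_1$ subject to $Aw=Ax-Ax'$. Put $\alpha=\eta\|w\|_1/W$.
\item For each $i\in[n]$, set $y_J=w_i$. For $j=J-1,\dots,0$, let $y_j$ be the point nearest to $w(\pi_j(i))$ in the interval with center $y_{j+1}$ and radius $\alpha(\omega_{j+1}-\omega_j)$. Set $\hat w_i=y_0$.
\item Put $z=x'+\hat w$, find $T''\in\Mc_k$ that maximizes $\|z_{T''}\|_1$, and set $x''=z_{T''}$.
\end{enumerate}
A round takes one linear program, one projection and polynomially many arithmetic operations.

\begin{theorem}\label{t:alg}
Let $0<\eps\le1$, and let $A$ be the matrix from Section~\ref{s:upper} with $m=O((k+J^2H)/\eps^2)$ large enough that $\eta\le\eps/300$. For every $x$, the output $x^*$ after $t$ rounds is $\Mc_k$-sparse and satisfies
\[
\|x-x^*\|_1\le(3+\eps)\sigma(x)+2^{-t}\|x\|_1 .
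\]
\end{theorem}

We first analyze Step~2.

\begin{lemma}\label{l:lepski}
If $\alpha>0$, then for all $u\in\Rbb^n$ and $U\in\Uc$
\[
\|(\hat w-u)_U\|_1\le\|u_{\bar U}\|_1+2\alpha W+\frac{\|\Phi(w-u)\|_2^2}{4\alpha}.
\]
\end{lemma}
\begin{proof}
Let $\xi=\Phi(w-u)$. Fix $i\in U$, write $d=d_U(i)$, and put
\[
e_i=\|u_{\pi_d(i)\setminus\{i\}}\|_1+\frac1{4\alpha}\sum_{j\ge d}\xi_{j,\pi_j(i)}^2 .
\]
Let $I_j$ be the interval with center $u_i$ and radius $e_i+\alpha\omega_j$. Since $\sqrt{\omega_j}\,|s|\le\alpha\omega_j+s^2/(4\alpha)$ for all real $s$, we have $w(\pi_j(i))\in I_j$ whenever $j\ge d$. In particular, $y_J\in I_J$.

Suppose that $j\ge d$ and $y_{j+1}\in I_{j+1}$. Then the interval used in Step~2 contains a point of $I_j$. The number $y_j$ lies between this point and $w(\pi_j(i))$, so $y_j\in I_j$. By induction, $y_d\in I_d$. The remaining moves add up to at most $\alpha\omega_d$, hence $|\hat w_i-u_i|\le e_i+2\alpha\omega_d$. Now sum over $i\in U$, using Lemma~\ref{l:iso} and the disjointness of the isolating cells.
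\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Consider one round. Let $T$ attain $\sigma=\sigma(x)$, let $T'\in\Mc_k$ contain the support of $x'$, and put $U=T\cup T'\cup T''$. The vector $v=x-x'$ satisfies $\|v_{\bar U}\|_1\le\sigma$ and $\|w\|_1\le\|v\|_1$.

Let $S\in\{T,T'\}$. By the choice of $T''$ we have $\|z_{S\setminus T''}\|_1\le\|z_{T''\setminus S}\|_1$. So every $u$ satisfies $\|u_S\|_1-\|u_{T''}\|_1\le\|(z-u)_U\|_1$, and consequently
\begin{equation}\label{e:proj}
\|u-x''\|_1=\|u\|_1-\|u_{T''}\|_1+\|(z-u)_{T''}\|_1\le\|u_{\bar S}\|_1+2\|(z-u)_U\|_1 .
\end{equation}
We claim that
\begin{equation}\label{e:rec}
\|x-x''\|_1\le3\sigma+44\eta\|v\|_1 .
\end{equation}

First suppose that $\|w\|_1>\|v\|_1/20$. Since $w-v\in\ker A$, Lemma~\ref{l:gauss} gives $\|\Phi(w-v)\|_2\le2\eta\|v\|_1/\sqrt W$. Lemma~\ref{l:lepski} with $u=v$ then gives
\[
\|(z-x)_U\|_1=\|(\hat w-v)_U\|_1\le\sigma+2\eta\|v\|_1+20\eta\|v\|_1 .
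\]
Now~\eqref{e:rec} follows from~\eqref{e:proj} with $u=x$ and $S=T$.

Next suppose that $\|w\|_1\le\|v\|_1/20$. Then Lemma~\ref{l:nsp} implies $\|v\|_1\le2.2\sigma$. Lemma~\ref{l:lepski} with $u=w$ gives $\|\hat w_U\|_1\le2\|w\|_1$ (if $w=0$, then $\hat w=0$ and this is trivial). By~\eqref{e:proj} with $u=x'$ and $S=T'$, we get $\|x'-x''\|_1\le4\|w\|_1\le\|v\|_1/5$. Hence $\|x-x''\|_1\le1.2\|v\|_1\le3\sigma$, and~\eqref{e:rec} holds again.

Finally, iterate~\eqref{e:rec}, and note that $44\eta\le1/2$ and $3/(1-44\eta)\le3+\eps$.
\end{proof}

\section{Proof of Lemma~\ref{l:iso}}\label{a:iso}

Fix $U\in\Uc$ and reveal the buckets and words of its elements one at a time. Let $t_i$ be the length of the longest prefix that the word of $i$ shares with the word of an earlier element in the same bucket. If there is no such element, put $t_i=0$. There are $3k$ buckets and $|U|\le3k$. So, conditionally on the earlier elements, $\Pr[t_i\ge s]\le2^{-ps}$ for every $s\ge1$.

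Let $j<J$. If a cell of $\Pi_j$ contains at least two elements of $U$, then all of them except the first have $t_i\ge2^j$. Hence $|\{i:d_U(i)>j\}|\le2|\{i:t_i\ge2^j\}|$. Put $Z_i=p\,t_i\min\{t_i,J^2\}$. Since $\omega_0=p$ and $\omega_{j+1}\le4\omega_j$,
\[
\sum_{i\in U}\omega_{d_U(i)}\le3kp+8\sum_{i\in U}\ \sum_{j:\,2^j\le t_i}\omega_j\le3kp+16\sum_{i\in U}Z_i .
\]
We have $Z_i\le(pt_i)^2$ and $Z_i\le pt_iJ^2$. Using $e^u\le1+ue^u$, we get, conditionally on the earlier elements,
\[
\E\exp\Big(\frac{Z_i}{4J^2}\Big)\le1+\frac1{4J^2}\sum_{s\ge1}(ps)^2\Big(\frac{e^{1/4}}2\Big)^{ps}\le1+\frac c{J^2}.
\]
Therefore $\E\exp\big(\sum_iZ_i/(4J^2)\big)\le\exp(3ck/J^2)$, and
\[
\Pr\Big[\sum_{i\in U}Z_i>12ck+4J^2u\Big]\le e^{-u}.
\]
Take $u=\ln(100|\Uc|)=O(H)$ and apply the union bound. Since $kp\le k+H$, the lemma follows. \qed

\section{Proof of Lemma~\ref{l:gauss}}\label{a:gauss}

Let $S$ be the set of Euclidean unit vectors of the form $\Phi v$, where $\|v_{\bar U}\|_1\le\sqrt m/100$ for some $U\in\Uc$. By homogeneity it suffices to show that $\ker G$ misses $S$. We use Gordon's inequality~\cite{G88}, which holds for every non-empty subset $S$ of the unit sphere:
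\begin{equation}\label{e:gordon}
\E\inf_{u\in S}\|Gu\|_2\ge\sqrt{m-1}-\E\sup_{u\in S}\ip gu .
\end{equation}

Consider the box $Q=\{\xi:|\xi_{j,\pi}|\le2\sqrt{p2^j}\text{ for all }j,\pi\}$. For $\xi\in Q$ and every $v$,
\begin{equation}\label{e:box}
|\ip\xi{\Phi v}|\le2\sum_{j=0}^J\max\{2^{-j/2},1/J\}\cdot\|v\|_1\le11\|v\|_1 .
\end{equation}
A standard normal variable exceeds $t$ in absolute value with probability at most $e^{-t^2/2}$, and $1-u\ge e^{-2u}$ for $0\le u\le1/2$. Hence
\[
-\ln\gamma(Q)\le2\sum_j|\Pi_j|\,e^{-2p2^j}\le6k\sum_{s\ge1}(2/e^2)^s\le3k .
\]

For $U\in\Uc$, let $F=\{\Phi v_U:v\in\Rbb^n\}$ and $Q_U=Q\cap F^\perp$. By Pr\'ekopa's theorem, the Gaussian measure of $(Q-y)\cap F^\perp$ in $F^\perp$ is a log-concave function of $y\in F$. It is also even, so it is largest at $y=0$. Integrating over $y$ gives $\gamma(Q_U+F)\ge\gamma(Q)$.

Let $g_F$ be the orthogonal projection of $g$ onto $F$. Then
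\[
\mathrm{dist}(g,Q_U)^2=\|g_F\|_2^2+\mathrm{dist}(g,Q_U+F)^2,
\]
and the two terms are independent. Since $\dim F\le3k$, inequality~\eqref{e:maurey} yields
\[
\E\exp\big(\mathrm{dist}(g,Q_U)^2/4\big)\le2^{3k/2}e^{3k}\le e^{5k}.
\]
Summing over $U$ and using Jensen's inequality, we obtain
\[
\E\max_{U\in\Uc}\mathrm{dist}(g,Q_U)^2\le4(5k+\ln|\Uc|)\le20(k+H)\le m/100 .
\]

Let $\Phi v\in S$, let $U$ be the corresponding set, and let $\xi$ be the point of $Q_U$ nearest to $g$. Since $\xi$ is orthogonal to $\Phi v_U$, inequality~\eqref{e:box} gives
\[
\ip g{\Phi v}=\ip{g-\xi}{\Phi v}+\ip\xi{\Phi v_{\bar U}}\le\mathrm{dist}(g,Q_U)+0.11\sqrt m .
\]
Thus $\E\sup_{u\in S}\ip gu\le0.21\sqrt m$, and the right-hand side of~\eqref{e:gordon} is at least $\sqrt m/2$. The infimum in~\eqref{e:gordon} is a $1$-Lipschitz function of $G$. By Gaussian concentration it is positive with probability at least $1-e^{-m/8}\ge0.99$. \qed

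\end{document}
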